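\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{{\bf P}}
\def\E{{\bf E}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf A short proof that the Derrida--Retaux free energy is infinitely differentiable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Derrida--Retaux system is a recursive toy model for depinning with disorder,
and its phase transition was predicted to be of infinite order. X.~Chen
(arXiv:2405.09741) proved that its free energy is infinitely differentiable on
the whole parameter interval, critical point included. We give a short and
self-contained proof of Chen's theorem under the same hypotheses. The probability
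that the system vanishes at time $n$ is shown to stay bounded when the parameter
moves in a complex disc of radius of order $e^{-\varepsilon n}$. Cauchy's
inequality then controls all its derivatives at once.
\end{abstract}

\section{Introduction}

Let $m\ge2$ be an integer and let $X_0^*$ be a random variable with values in
$\{1,2,\ldots\}$. We make the usual standing assumption
$c_1:=\P(X_0^*\ge2)>0$. Given $p\in[0,1]$, let $X_0$ have the law
\begin{equation}\label{e:law}
P_{X_0}=(1-p)\delta_0+pP_{X_0^*}.
\end{equation}
The Derrida--Retaux system $\{X_n,n\ge0\}$ is defined in law by
\begin{equation}\label{e:rec}
X_{n+1}=(X_{n,1}+\cdots+X_{n,m}-1)^+,
\end{equation}
with $X_{n,1},\ldots,X_{n,m}$ independent and distributed as $X_n$. Its free
energy is the decreasing limit
$$
F_\infty(p):=\lim_{n\to\infty}\frac{\E(X_n)}{m^n}.
$$

Recursion \eqref{e:rec} came from spin glasses in the work of Collet, Eckmann,
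Glaser and Martin \cite{CEGM}, and from depinning in that of Derrida and Retaux
\cite{DR}. Continuous analogues are studied in \cite{HMP,CDDS}. The location of
the phase transition is known exactly. We recall it for context only.

\medskip
\noindent{\bf Theorem A} (Collet et al.\ \cite{CEGM}; see also \cite{CDHLS}).
{\it The free energy vanishes if and only if
$(m-1)\E(X_0m^{X_0})\le\E(m^{X_0})<\infty$.}
\medskip

Thus $F_\infty(p)>0$ exactly when $p$ exceeds
$p_c:=1/[1+\E(((m-1)X_0^*-1)m^{X_0^*})]\in[0,1)$. Derrida and Retaux \cite{DR}
conjectured that $-\ln F_\infty(p)$ is asymptotic to a constant times
$(p-p_c)^{-1/2}$ as $p\downarrow p_c$, when $X_0^*$ is integrable enough. Chen,
Dagard, Derrida, Hu, Lifshits and Shi \cite{CDDHLS} established the exponent
$1/2$ when $\E((X_0^*)^3m^{X_0^*})<\infty$. Heavier tails give other exponents;
see Hu and Shi \cite{HS} and \cite{CDDHLS}.

Such estimates do not by themselves control the derivatives of $F_\infty$. Since
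$\E(X_{n+1})=m\E(X_n)-1+\P(X_n=0)^m$, we have, whenever $\E(X_0^*)<\infty$,
\begin{equation}\label{e:series}
F_\infty(p)=\E(X_0)-\frac1{m-1}+\sum_{n=0}^\infty\frac{\P(X_n=0)^m}{m^{n+1}}.
\end{equation}
X.~Chen \cite{Chen} showed that this series can be differentiated term by term
any number of times. Our purpose is to give a simpler proof of that result.
Derivatives at $p=0$ and $p=1$ are one-sided.

\begin{theorem}[Chen \cite{Chen}]\label{t:main}
Suppose that $\E(s^{X_0^*})<\infty$ whenever $|s|<m$. Then
$F_\infty\in C^\infty[0,1]$. For every $k\ge0$,
$$
F_\infty^{(k)}(p)=\frac{d^k}{dp^k}\Big(\E(X_0)-\frac1{m-1}\Big)
+\sum_{n=0}^\infty\frac1{m^{n+1}}\frac{d^k}{dp^k}\P(X_n=0)^m,
$$
and the series is uniformly convergent on $[0,1]$.
\end{theorem}

\begin{remark}
If $\E(X_0^*m^{X_0^*})<\infty$, then $p_c>0$, and Theorems A and \ref{t:main}
show that every derivative of $F_\infty$ vanishes at $p_c$.
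\end{remark}

From \cite{Chen} we keep the idea of reducing the theorem to a subexponential
bound on a product of truncated exponential moments. The reduction and the bound
are both obtained differently.

In \cite{Chen}, the reduction expands the $k$-th derivative over $k$-tuples of
leaves of a tree and counts the subtrees that they span. Here it comes from a
single recursive inequality for a complex value of the parameter, and all $k$
and all $p$ are treated together. The use of a complex parameter is classical;
see Kesten \cite{Kesten} for percolation.

In \cite{Chen}, the bound on the product combines a second-order functional from
\cite{CEGM,CDHLS} with the lower-bound theory of \cite{CDDHLS}. We need neither.
A compactness argument leaves only systems whose tails are uniformly bounded. For
those, we evaluate the generating function at a complex point where the term
$\P(X_n=0)^m$ drops out of the imaginary part of the recursion. No earlier result
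on the model is used without proof.

Section 2 states two propositions and deduces Theorem \ref{t:main} from them.
Proposition \ref{p:disc}, the reduction, is proved in Section 3. Proposition
\ref{p:prod}, the bound on the product, is proved in Section 4. Section 5
contains two further remarks.

\medskip
\noindent Notation. We write $\mathbf Z^+=\{0,1,2,\ldots\}$,
$a\wedge b=\min\{a,b\}$ and $\ii=\sqrt{-1}$. Empty products equal $1$. The
constants $c_1,\ldots,c_4$ do not depend on $p$ or $n$.

\section{Proof of Theorem \ref{t:main}}

By \eqref{e:rec}, $\P(X_{n+1}=k)$ is a polynomial in
$\P(X_n=0),\ldots,\P(X_n=k+1)$. Hence $a_n(p):=\P(X_n=0)$ is a polynomial in $p$,
and $a_n(q)$ makes sense for every $q\in\mathbf C$.

Define the \emph{escape time} of the system by
$$
T:=\inf\Big\{n\ge0:\ \P(X_n\le1)<\frac19\Big\}\in\mathbf Z^+\cup\{\infty\}.
$$
It depends on $p$ but is not random. For a given $s\in(1,m)$, put
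$$
g_i:=\E\big(s^{X_i\wedge(T-i)}\big)\ge1,\qquad 0\le i<T.
$$
When $T=\infty$ there is no truncation.

\begin{proposition}\label{p:disc}
Let $s\in(1,m)$ and $\eta\in(0,\frac19]$, and assume that
$c_2:=\frac{s+1}{s-1}\E(s^{X_0^*})$ is finite. Let $p\in[0,1]$, $n\ge0$ and
$N=n\wedge T$. If $q\in\mathbf C$ satisfies
\begin{equation}\label{e:close}
c_2\,|q-p|\prod_{i=0}^{N-1}\Big[\frac ms\,(g_i+\eta)^{m-1}\Big]\le\eta,
\end{equation}
then $|a_n(q)|\le2$.
\end{proposition}

\begin{proposition}\label{p:prod}
Let $s\in(1,m)$ and $\varepsilon>0$. There is a constant
$c_3=c_3(m,c_1,s,\varepsilon)$ such that, for all $p\in[0,1]$ and all integers
$0\le N\le T$,
$$
\prod_{i=0}^{N-1}g_i^{m-1}\le c_3\,e^{\varepsilon N}.
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $k\ge0$ and choose $\varepsilon>0$ with $e^{2\varepsilon k}<m$. Then choose
$s\in(1,m)$ and $\eta\in(0,\frac19]$ with
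$\frac ms(1+\eta)^{m-1}\le e^{\varepsilon}$. Since $g_i+\eta\le(1+\eta)g_i$,
Proposition \ref{p:prod} bounds the product in \eqref{e:close} by
$c_3e^{2\varepsilon N}$. Set $\rho:=\eta/(c_2c_3)$. By Proposition \ref{p:disc},
for all $p\in[0,1]$ and $n\ge0$,
\begin{equation}\label{e:disc}
|a_n(q)|\le2\qquad\text{whenever}\qquad
|q-p|\le\rho\,e^{-2\varepsilon(n\wedge T)}.
\end{equation}
Cauchy's inequality on the disc of centre $p$ and radius
$\rho e^{-2\varepsilon n}$ gives
$$
\sup_{p\in[0,1]}\ \frac1{m^{n+1}}\Big|\frac{d^k}{dp^k}a_n(p)^m\Big|
\le\frac{2^m\,k!}{m\rho^k}\Big(\frac{e^{2\varepsilon k}}m\Big)^n.
$$
The right-hand side is summable in $n$. So, for every $k$, the series of $k$-th
derivatives in \eqref{e:series} converges uniformly on $[0,1]$. As
$\E(X_0)=p\E(X_0^*)$ is linear in $p$, the theorem follows.
\end{proof}

\section{Proof of Proposition \ref{p:disc}}

In terms of $H_i(x):=\E(x^{X_i})$, recursion \eqref{e:rec} reads
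\begin{equation}\label{e:H}
xH_{i+1}(x)=H_i(x)^m+(x-1)H_i(0)^m.
\end{equation}
We run this recursion on formal power series $f=\sum_{k\ge0}f_kx^k$. Let
$Sf:=(f-f_0)/x$ be the shift. For $q\in\mathbf C$, define
$$
H_{0,q}:=1-q+q\,\E(x^{X_0^*}),\qquad
H_{i+1,q}:=S(H_{i,q}^m)+H_{i,q}(0)^m.
$$
These series satisfy \eqref{e:H}. Their coefficients are polynomials in $q$, and
$H_{i,p}=H_i$. In particular, $H_{i,q}(0)=a_i(q)$.

\begin{proof}[Proof of Proposition \ref{p:disc}]
We first compare $H_{i,q}$ with $H_i$ up to time $N$. Since $x-1$ is invertible
as a formal series, we may put $D_i:=(H_{i,q}-H_i)/(x-1)$. Subtract the two
instances of \eqref{e:H}, divide by $x-1$, and apply $S$, which kills constants.
This gives
\begin{equation}\label{e:D}
D_{i+1}=S\Big(D_i\sum_{j=0}^{m-1}H_{i,q}^{\,j}\,H_i^{\,m-1-j}\Big),
\qquad
D_0=(q-p)\sum_{k\ge0}\P(X_0^*>k)\,x^k.
\end{equation}

For $0\le i\le N$, let
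$$
\|f\|_i:=\sum_{k\ge0}|f_k|\,s^{k\wedge(T-i)},\qquad d_i:=(1+s)\|D_i\|_i.
$$
The map $k\mapsto k\wedge(T-i)$ is subadditive, so
$\|fh\|_i\le\|f\|_i\|h\|_i$. In particular, $\|H_{i,q}-H_i\|_i\le d_i$. For $i<N$
we also have $\|H_i\|_i=g_i$ and $\|Sf\|_{i+1}\le\|f\|_i/s$. Hence \eqref{e:D}
yields
$$
d_0\le c_2|q-p|,\qquad
d_{i+1}\le\frac ms\,(g_i+d_i)^{m-1}d_i\quad(0\le i<N).
$$
Every factor of the product in \eqref{e:close} is at least $1$. So, by induction
on $i$,
$$
d_i\le c_2|q-p|\prod_{j=0}^{i-1}\Big[\frac ms(g_j+\eta)^{m-1}\Big]\le\eta,
\qquad 0\le i\le N.
$$
Therefore the moduli of the coefficients of $H_{N,q}-H_N$ add up to at most
$\frac19$. If $N=n$, this gives $|a_n(q)|\le a_n(p)+\frac19\le2$.

It remains to treat the case $N=T<n$. Put $|f|_*:=\sum_k|f_k|3^{-k}$, which is
also submultiplicative. By the definition of $T$,
$$
|H_{T,q}|_*\le\E(3^{-X_T})+\frac19\le\P(X_T\le1)+\frac19+\frac19\le\frac13.
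$$
For any series $f$ we have $|Sf+f_0|_*\le3|f|_*$. Thus
$|H_{i+1,q}|_*\le3|H_{i,q}|_*^m$, and since $m\ge2$, the bound
$|H_{i,q}|_*\le\frac13$ persists for all $i\ge T$. Hence $|a_n(q)|\le\frac13$.
\end{proof}

\section{Proof of Proposition \ref{p:prod}}

In this section a \emph{system} is a sequence satisfying \eqref{e:rec} with an
arbitrary initial law on $\mathbf Z^+$. The quantities $T$, $g_i$ and $H_i$ are
defined as before.

The first lemma bounds the tails before the escape time. It is a finite-time
version of an estimate in \cite[Section 3]{CDHLS}.

\begin{lemma}\label{l:tail}
For every system, every $0\le i<T$ and every $k\in\mathbf Z^+$,
$$
\P\big(X_i\wedge(T-i)\ge k\big)\le3m^{2-k}.
$$
\end{lemma}

\begin{proof}
We may assume $2\le k\le T-i$. Put $j=k-2$, so that $i+j<T$. By \eqref{e:rec},
$X_{i+j}+j$ stochastically dominates the maximum of $m^j$ independent copies of
$X_i$. Hence
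$$
\frac19\le\P(X_{i+j}\le1)\le\P(X_i<k)^{m^j}\le\exp\big(-m^j\,\P(X_i\ge k)\big),
$$
and $\ln9<3$.
\end{proof}

When $m=2$, the law $\delta_1$ is fixed by \eqref{e:rec}, and we must stay away
from it. Put $\kappa:=c_1\wedge\frac12$. Call a system \emph{nondegenerate} if
$\P((m-1)X_0\ne1)\ge\kappa$. The next lemma uses an inequality from
\cite[Section 4]{Chen}.

\begin{lemma}\label{l:nondeg}
The system started from \eqref{e:law} is nondegenerate for every $p\in[0,1]$. If
$\{X_n,n\ge0\}$ is nondegenerate, so is $\{X_{b+n},n\ge0\}$ for every
$b\in\mathbf Z^+$.
\end{lemma}

\begin{proof}
For $m\ge3$ every system is nondegenerate. For $m=2$ the condition is
$\P(X_0=1)\le1-\kappa$, which holds under \eqref{e:law}. It is preserved because,
with $y=\P(X_n=1)$,
$$
\P(X_{n+1}=1)=y^2+2\P(X_n=0)\P(X_n=2)\le y^2+\tfrac12(1-y)\le\max\{y,\tfrac12\}.
\qedhere
$$
\end{proof}

The next two lemmas concern systems which obey the tail bound at all times:
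\begin{equation}\label{e:forever}
\P(X_n\ge k)\le3m^{2-k}\qquad\text{for all }n,k\in\mathbf Z^+.
\end{equation}
Write $Z_n:=(m-1)X_n-1$. This integer equals $-1$ when $X_n=0$ and is
nonnegative otherwise. The first of the two lemmas, with its proof, is taken from
\cite{CEGM,CDHLS}.

\begin{lemma}\label{l:crit}
Under \eqref{e:forever}, we have
$\E(Z_nm^{X_n}1_{\{X_n\ge1\}})\le\P(X_n=0)$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Fix $x\in[\frac32,m)$ and let
$$
\varphi_n:=x(x-1)H_n'(x)-H_n(x)=\E\big(((x-1)X_n-1)x^{X_n}\big).
$$
By \eqref{e:forever}, the sequence $(\varphi_n)$ is bounded. Differentiating
\eqref{e:H} and eliminating $H_n(0)^m$, we get
$$
\varphi_{n+1}=H_n(x)^{m-1}\Big[\frac mx\,\varphi_n+\Big(\frac mx-1\Big)H_n(x)\Big].
$$
So $\varphi_n>0$ would imply $\varphi_{n+j}\ge(m/x)^j\varphi_n$ for all $j$,
contradicting boundedness. Hence $\varphi_n\le0$. The integrand defining
$\varphi_n$ is at least $-1$, so Fatou's lemma, as $x\uparrow m$, gives
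$\E(Z_nm^{X_n})\le0$. This is the claim.
\end{proof}

For critical systems, the following bound is due to \cite{CEGM,CDHLS}. We prove
it by a different and shorter argument.

\begin{lemma}\label{l:square}
There is a constant $c_4=c_4(m)$ such that every nondegenerate system satisfying
\eqref{e:forever} has
$$
\prod_{j=0}^{n-1}H_j(m)^{m-1}\le\frac{c_4}{\kappa}\,n^2,\qquad n\ge1.
$$
\end{lemma}

\begin{proof}
Lemma \ref{l:crit} has two consequences. First, $\P(Z_0\ge1)\le\P(Z_0=-1)$, so
$\P(X_0=0)\ge\kappa/2$. Second, since $X_j\le2Z_j$ on $\{X_j\ge2\}$, we have
$\E(X_jm^{X_j})\le m+2$, and so $H_j'(m)\le2$. Thus $H_j$ is $2$-Lipschitz on the
closed complex disc $\{|x|\le m\}$, and $1\le H_j(m)\le2m$.

For small $\theta>0$, set
$$
r:=\frac{\sin m\theta}{\sin\theta},\qquad
\zeta:=re^{-\ii(m-1)\theta},\qquad
v_j:=e^{\ii\theta}H_j(\zeta)=\E\big(r^{X_j}e^{-\ii\theta Z_j}\big).
$$
Here $r=m-\frac16m(m^2-1)\theta^2+O(\theta^4)$, so $1<r<m$ for small $\theta$.
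Taking $x=\zeta$ in \eqref{e:H} gives
$$
v_{j+1}=\frac{v_j^m}r+\Big(e^{\ii\theta}-\frac{e^{\ii m\theta}}r\Big)\P(X_j=0)^m.
$$
By the choice of $r$, the last term is real. Therefore
\begin{equation}\label{e:im}
\im v_{j+1}=\frac{\im(v_j^m)}r=\lambda_j\im v_j,
\qquad\text{where}\quad
\lambda_j:=\frac1r\sum_{\ell=0}^{m-1}v_j^{\,\ell}\,\bar v_j^{\,m-1-\ell}\in\mathbf R.
\end{equation}

To bound $\im v_0$ from below, use $\sin(\ell\theta)\le\ell\sin\theta$ for
$\ell\in\mathbf Z^+$, then $r^k\le\frac rm\,m^k$ for $k\ge1$, and then Lemma
\ref{l:crit}:
\begin{equation}\label{e:v0}
\im v_0\ge\sin\theta\,\Big[\P(X_0=0)-\E\big(Z_0r^{X_0}1_{\{X_0\ge1\}}\big)\Big]
\ge\frac\kappa2\Big(1-\frac rm\Big)\sin\theta.
\end{equation}
Since $\zeta=m+O(\theta)$, the bounds on $H_j$ give $v_j=H_j(m)+O(\theta)$, and
hence $\lambda_j=H_j(m)^{m-1}(1+O(\theta))$. The implied constants depend only on
$m$. Together with \eqref{e:v0}, this shows that there is $K=K(m)$ such that, for
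all $0<\theta\le\frac1{2K}$ and all $j$,
$$
\im v_j\le K\theta,\qquad
\lambda_j\ge(1-K\theta)H_j(m)^{m-1},\qquad
\im v_0\ge\frac{\kappa\theta^3}K.
$$
Iterating \eqref{e:im}, we obtain
$$
K\theta\ge\im v_n\ge\frac{\kappa\theta^3}K\,(1-K\theta)^n\prod_{j=0}^{n-1}H_j(m)^{m-1}.
$$
Take $\theta=\frac1{2Kn}$. Then $(1-K\theta)^n\ge\frac12$, and the lemma follows
with $c_4=8K^4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:prod}]
Choose an integer $L\ge1$ with $c_4L^2/\kappa<e^{\varepsilon L}$. We claim that
there is an integer $J\ge L$ such that
\begin{equation}\label{e:block}
\prod_{i=0}^{L-1}g_i^{m-1}\le e^{\varepsilon L}
\qquad\text{for every nondegenerate system with }T\ge J.
\end{equation}

Suppose not. Then there are nondegenerate systems $\{X_n^{(\ell)},n\ge0\}$,
$\ell\ge L$, which have escape times $T^{(\ell)}\ge\ell$ and violate the
inequality in \eqref{e:block}. By Lemma \ref{l:tail}, the laws of
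$X_0^{(\ell)}\wedge T^{(\ell)}$ are tight. Since $T^{(\ell)}\to\infty$, we may
pass to a subsequence along which $X_0^{(\ell)}$ converges in law to a
$\mathbf Z^+$-valued variable $X_0$. Let $\{X_n,n\ge0\}$ be the system started
from this limit; it is nondegenerate. For each fixed $i$, recursion \eqref{e:rec}
shows that $X_i^{(\ell)}$ converges in law to $X_i$, and hence so does
$X_i^{(\ell)}\wedge(T^{(\ell)}-i)$.

By Lemma \ref{l:tail}, the limit system satisfies \eqref{e:forever}. Since $s<m$,
the same lemma and dominated convergence give
$g_i^{(\ell)}\to\E(s^{X_i})\le H_i(m)$. Therefore
$\prod_{i=0}^{L-1}H_i(m)^{m-1}\ge e^{\varepsilon L}$. This contradicts Lemma
\ref{l:square} and the choice of $L$, and proves \eqref{e:block}.

Now consider the system started from \eqref{e:law}, and let $N\le T$. Let
$b\in\{0,L,2L,\ldots\}$ satisfy $b\le N-J$. The shifted system
$\{X_{b+n},n\ge0\}$ is nondegenerate by Lemma \ref{l:nondeg}, and its escape time
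is $T-b\ge J$. So \eqref{e:block} gives
$$
\prod_{i=b}^{b+L-1}g_i^{m-1}\le e^{\varepsilon L}.
$$
These blocks are disjoint, lie in $\{0,\ldots,N-1\}$, and cover all but at most
$J$ of its elements. For each remaining index $i$, Lemma \ref{l:tail} gives
$g_i\le B:=3m^2/(1-s/m)$. Hence the proposition holds with $c_3=B^{(m-1)J}$.
\end{proof}

\section{Further remarks}

\begin{remark}
Under the hypothesis of Theorem \ref{t:main}, the proof also shows that
$F_\infty$ is real analytic at every $p$ with $F_\infty(p)>0$. Indeed,
$T=\infty$ would make $\E(X_n)$ bounded by Lemma \ref{l:tail}, so $T$ is finite
at such a point. Then \eqref{e:disc} holds on a disc that does not depend on $n$,
and the series \eqref{e:series} converges uniformly on that disc.
\end{remark}

\begin{remark}
The assumption $c_1>0$ served only to give nondegeneracy, which is automatic for
$m\ge3$ (take $\kappa=\frac12$). For $m=2$ it cannot be dropped. If
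$X_0^*\equiv1$, then $a_n(p)=1-p^{2^n}$, so the second derivative of $a_n^2$ at
$p=1$ equals $2\cdot4^n$. The series in Theorem \ref{t:main} then diverges for
$k=2$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Chen} X.~Chen. Infinite differentiability of the free energy for a
Derrida--Retaux system. arXiv:2405.09741 (2024).

\bibitem{CDDHLS} X.~Chen, V.~Dagard, B.~Derrida, Y.~Hu, M.~Lifshits and Z.~Shi.
The Derrida--Retaux conjecture on recursive models. {\it Ann. Probab.} {\bf 49}
(2021), 637--670.

\bibitem{CDDS} X.~Chen, V.~Dagard, B.~Derrida and Z.~Shi. The critical behaviors
and the scaling functions of a coalescence equation. {\it J. Phys. A} {\bf 53}
(2020), 195202.

\bibitem{CDHLS} X.~Chen, B.~Derrida, Y.~Hu, M.~Lifshits and Z.~Shi. A max-type
recursive model: some properties and open questions. In {\it Sojourns in
Probability Theory and Statistical Physics III}, Springer, 2019.
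arXiv:1705.04787.

\bibitem{CEGM} P.~Collet, J.-P.~Eckmann, V.~Glaser and A.~Martin. Study of the
iterations of a mapping associated to a spin glass model. {\it Comm. Math. Phys.}
{\bf 94} (1984), 353--370.

\bibitem{DR} B.~Derrida and M.~Retaux. The depinning transition in presence of
disorder: a toy model. {\it J. Stat. Phys.} {\bf 156} (2014), 268--290.

\bibitem{HMP} Y.~Hu, B.~Mallein and M.~Pain. An exactly solvable continuous-time
Derrida--Retaux model. {\it Comm. Math. Phys.} {\bf 375} (2020), 605--651.

\bibitem{HS} Y.~Hu and Z.~Shi. The free energy in the Derrida--Retaux recursive
model. {\it J. Stat. Phys.} {\bf 172} (2018), 718--741.

\bibitem{Kesten} H.~Kesten. Analyticity properties and power law estimates of
functions in percolation theory. {\it J. Stat. Phys.} {\bf 25} (1981), 717--756.

\end{thebibliography}

\end{document}
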